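\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\dg}{\dot{\mathfrak g}}
\newcommand{\bh}{\bar{\mathfrak h}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cas}{Cas}

\begin{document}

\title{The integrable deformations of integrable Hamiltonian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

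\begin{abstract}
Smirnov and Zamolodchikov predicted that the integrable deformations of a two-dimensional integrable field theory are bilinear in its conserved currents, apart from a finite-dimensional space related to the Yang--Baxter equation. In the first part of the paper we prove the classical form of this prediction for every hierarchy defined by a factorization of a loop algebra and a graded Heisenberg subalgebra. In the second part we pass to all orders in the deformation parameter. For an arbitrary subalgebra complementary to the Taylor series, as for the Landau--Lifshitz and Krichever--Novikov equations, we prove that the Lax connection survives every deformation under which two of the flows still commute, and that the Hamiltonian deformations are current-current flows of this connection. For the KdV and NLS hierarchies of all simple Lie algebras we find all formal deformations of two commuting Hamiltonians, and we show that each extends to the whole hierarchy. In the KdV case the same holds after quantization.
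\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Poisson vertex algebras turn many questions about Hamiltonian partial differential equations into questions of cohomology \cite{BDSK}, \cite{DSK}.

We begin with the notions involved. Let $V$ be a Poisson vertex algebra (PVA), with derivation $\partial$, and write $\tint f$ for the class of $f\in V$ in $V/\partial V$. The space $V/\partial V$ is a Lie algebra, and it acts on $V$ by derivations commuting with $\partial$. An equation $du/dt=\{H,u\}$ is \emph{integrable} when $H$ belongs to an infinite-dimensional abelian subalgebra of $V/\partial V$.

The variational Poisson cohomology of De Sole and Kac \cite{DSK} contains the obstructions to building such a subalgebra by the Lenard--Magri scheme, and it controls the deformations of the bracket. It does not tell which integrable equations lie near a given one. This is the question that we study. Given $H_1,\dots,H_m\in V/\partial V$ in involution, we look for all series
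\begin{equation}\label{eq:def}
H_k(\eps)=H_k+\eps\,\delta H_k+\dots\,,\qquad \{H_k(\eps),H_l(\eps)\}=0\,.
\end{equation}
We impose no bound on the differential order and no homogeneity.

There is a universal supply of first order solutions. Let $f,f'$ be conserved densities, with currents given by $\{H_k,f\}=\partial j_k$ and $\{H_k,f'\}=\partial j'_k$. Then
\begin{equation}\label{eq:bil}
\delta H_k=\tint\,(f\,j'_k-f'j_k)
\end{equation}
solves \eqref{eq:def} modulo $\eps^2$ (see Section \ref{sec:2} for the precise statement). For the KdV equation $du/dt=3uu_x+cu_{xxx}$, the densities $u$ and $u^2/2$ give the perturbation $\tint(\frac14u^4-\frac32cuu_x^2)$ of the Hamiltonian. The deformations \eqref{eq:bil} were found for spin chains by Bargheer, Beisert and Loebbert \cite{BBL}. In field theory they are the generalized $T\bar T$ deformations of Smirnov and Zamolodchikov \cite{SZ}; see also \cite{CNST}, \cite{DDY}.

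Arguing from factorized scattering, Smirnov and Zamolodchikov predicted that the bilinears span the tangent space to the space of integrable theories up to finitely many directions, and they related the remaining directions to deformations of the solution of the Yang--Baxter equation \cite[Sections 1 and 7]{SZ}. They illustrated this by a form factor computation in the sine-Gordon model.

The closest earlier results for PDE that we know of concern scalar equations. The action of the KdV flows on differential polynomials, and the related cohomology of affine hyperelliptic Jacobians, were studied in \cite{BBS}, \cite{NS}, \cite{N}. Complexes built from the KdV flows appear in \cite{Y} and \cite{Z}. Classifications of integrable perturbations of the Hopf equation were conjectured in \cite{ALM} and \cite{DLYZ}, and the second conjecture is treated, for nonzero dispersion, in \cite{HI}. Our approach uses no special feature of a particular equation. It rests on the description of soliton hierarchies by homogeneous spaces of loop groups \cite{FF1}, \cite{BF}, and on the representation theory of affine Lie algebras.

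In Section \ref{sec:2} we identify the first order solutions of \eqref{eq:def} with closed $2$-forms in the space of times. In Section \ref{sec:3} we recall the hierarchy attached to a subalgebra $\Gamma$ of a loop algebra, transversal to a parahoric subalgebra, and to a Heisenberg subalgebra. The Drinfeld--Sokolov, NLS, Heisenberg, Landau--Lifshitz, Krichever--Novikov and affine Toda equations are all of this form. In Section \ref{sec:4} we compute, in a stable range, the cohomology of the flows with coefficients in an arbitrary smooth module of level zero.

In Section \ref{sec:5} we deduce the classical form of the prediction, for all these hierarchies (Theorem \ref{th:first}):
\begin{quote}
\emph{If the family contains at least three flows for each pole of the Lax connection, then the trivial and the bilinear deformations span a subspace of finite codimension in the space of first order deformations.}
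\end{quote}
Here $\partial$ counts as a flow, so with one pole an equation and a single higher integral suffice.

In Section \ref{sec:6} we take for $\Gamma$ an arbitrary subalgebra of $\dg((z))$ complementary to $\dg[[z]]$, where $\dg$ is a simple Lie algebra. The exceptional directions then come from $H^2(\Gamma)$. For a classical $r$-matrix this is the space of its infinitesimal deformations, as predicted. Moreover, to all orders in $\eps$ (Theorem \ref{th:lax}):
\begin{quote}
\emph{Every deformation of two flows which preserves their commutativity, Hamiltonian or not, has a Lax connection $\mc A_\eps$ with values in a flat deformation of an explicit extension of $\Gamma$. Every Hamiltonian one satisfies, up to a canonical transformation,}
\[
\frac{dH_k}{d\eps}=\tint\,t_\eps\big(\mc A_\eps(\partial_x),\mc A_\eps(\partial_{t_k})\big)
\]
\emph{for a $2$-cocycle $t_\eps$ of the deformed Lie algebra.}
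\end{quote}
The extension of $\Gamma$ plays the role of the prolongation algebra of \cite{WE}, cf.\ \cite{IM}.

In Section \ref{sec:7} we solve \eqref{eq:def} completely for the KdV and NLS hierarchies of any $\dg$ (Theorem \ref{th:all}). There are no exceptional directions and no obstructions, and every deformation of two commuting Hamiltonians is integrable. For KdV the same is true in the quantum $W$-algebra (Corollary \ref{cor:q}).

We do not prove the prediction of \cite{SZ} for massive quantum field theories. Also, the persistence of infinitely many integrals of motion is proved only in the setting of Section \ref{sec:7}.

The ground field is $\C$. The symbol $\Lambda$ denotes a free graded commutative algebra, and $\vee$ a graded dual.

\section{The complex $\Omega(\mf b,V)$ and first order deformations}\label{sec:2}

Let a finite-dimensional abelian Lie algebra $\mf b$ act by derivations on a commutative algebra $V$. We denote by
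\[
\Omega=\Omega(\mf b,V)=\Lambda\mf b^*\otimes V
\]
the Chevalley--Eilenberg complex. Its elements are differential forms in the times of the flows, with local coefficients. The forms in $\Lambda\mf b^*$ are called \emph{constant}.

We say that $(\mf b,V)$ is \emph{Hamiltonian} if $\mf b=\C\partial\oplus\mf b'$, the algebra $V$ is a PVA with derivation $\partial$ and $\ker\partial=\C$, and we are given a linear map $\mf b'\to V/\partial V$, $a\mapsto H_a$, such that $a$ acts as $\{H_a,\cdot\}$ and $\{H_a,H_b\}=0$. A \emph{first order deformation} is a solution of \eqref{eq:def} modulo $\eps^2$, that is, a linear map $a\mapsto\delta H_a\in V/\partial V$ with
\[
a(\delta H_b)=b(\delta H_a)\,.
\]
It is \emph{trivial} if $\delta H_a=\{H_a,G\}$ for some $G\in V/\partial V$. For $\Theta\in\Omega^2$ let $(\iota\Theta)_a=\tint\Theta(\partial,a)$.

\begin{lemma}\label{lem:iota}
The map $\iota$ sends closed forms to first order deformations, and exact forms to trivial ones. If no nonzero element of $\Lambda^3\mf b'^*$ is exact, in particular if $\dim\mf b=3$, then every first order deformation is $\iota\Theta$ for a closed $\Theta$.
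\end{lemma}

\begin{proof}
The first assertion follows from
\[
d\Theta(\partial,a,b)=\partial\Theta(a,b)-a\Theta(\partial,b)+b\Theta(\partial,a)\,,\qquad
d\gamma(\partial,a)=\partial\gamma(a)-a\gamma(\partial)\,.
\]
Given $\delta H$, choose densities $\Theta(\partial,a)$ for $\delta H_a$, and then choose $\Theta(a,b)$ so that $d\Theta(\partial,a,b)=0$. The identity $d^2\Theta(\partial,a,b,e)=0$ shows that $\partial$ kills $d\Theta(a,b,e)$. So $d\Theta$ is an exact element of $\Lambda^3\mf b'^*$, and it vanishes.
\end{proof}

The same proof works over $\C[[\eps]]$ and its quotients. We call $\iota(\omega\wedge\omega')$, for closed $1$-forms $\omega,\omega'$, a \emph{bilinear} deformation. This is \eqref{eq:bil} with $f=\omega(\partial)$ and $j_a=\omega(a)$. Constant $1$-forms are allowed as factors. The form dual to $\partial$ gives the boosts $\delta H_a=\tint j'_a$, and the forms in $\mf b'^*$ add integrals of motion to the Hamiltonians.

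\section{The hierarchy associated to a factorization of a loop algebra}\label{sec:3}

\subsection{Loop algebras}
Let $\mf g=\mf g_1\oplus\dots\oplus\mf g_n$ be a sum of affine Kac--Moody algebras, one for each pole of the Lax connection. We use the notation of \cite{K}: $\mf g=\mf n_-\oplus\mf h\oplus\mf n_+$, simple roots $\alpha_i$, fundamental weights $\Lambda_i$, positive cone $Q_+$, Weyl group $W$, and $w\cdot\lambda=w(\lambda+\rho)-\rho$. The summand $\mf g_j$ has central element $K_j$, scaling element $d_j$ and null root $\delta_j$. Let
\[
L=\bigoplus_j\,[\mf g_j,\mf g_j]/\C K_j=\mf n_-\oplus\bh\oplus\mf n_+\,,
\]
and let $\hat L$ be its completion in the direction of $\mf n_+$. On the $j$th summand we have the cocycles
\[
c_j(x,x')=([d_j,x]\,|\,x')\,,\qquad y_j(x,x',x'')=([x,x']\,|\,x'')\,.
\]
The first one defines the central extension.

\subsection{The algebra $V$ and its conservation laws}\label{sec:data}
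We fix the following data.
\begin{enumerate}[(i)]
\item A standard parahoric subgroup $P=P_0\ltimes U$ of the adjoint group of $\hat L$. We write $L=\mf u_-\oplus\mf p_0\oplus\mf u$ and $\mf p=\mf p_0\oplus\mf u$, where $\mf p_0$ is finite-dimensional and reductive.
\item A subalgebra $\Gamma\subset\hat L$ such that $\Gamma+\hat{\mf p}=\hat L$, and such that $\mf s=\Gamma\cap\hat{\mf p}$ is the Lie algebra of a connected reductive subgroup $S\subset P_0$.
\item A $\mathbb Z$-gradation of $L$, given by nonnegative \emph{degrees} of the simple roots, whose component of degree zero lies in $\mf p_0$.
\item A graded abelian subalgebra $\mf a=\mf a_-\oplus\mf a_+$ of $L$, lying in negative and positive degrees, with $\mf a_+\cap\mf p_0=0$. We require $\mf a$ to be the sum of its intersections $\mf a_j$ with the summands of $L$, and $c_j$ to be nondegenerate on $\mf a_j$.
\item A subtorus $T$ of the maximal torus of $P_0$, fixing $\mf a$ pointwise.
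\end{enumerate}

The Lie algebra $\hat L$ acts by derivations on $M_\Gamma=\C[S\backslash P]$ in the usual way. For $x\in\hat L$ and $g\in P$, write $\Ad_gx=\gamma+\pi$ with $\gamma\in\Gamma$, $\pi\in\hat{\mf p}$, and put
\begin{equation}\label{eq:action}
(xf)(g)=\tfrac{d}{dt}f(e^{t\pi}g)\big|_{t=0}\,.
\end{equation}
If $S=1$ and $Q$ is a $\Gamma$-module, then adding $\gamma f(g)$ to the right side of \eqref{eq:action} gives an $\hat L$-module $M_\Gamma(Q)=\C[P]\otimes Q$. In both cases $\hat{\mf p}$ acts by right translations.

The \emph{hierarchy} associated to these data is the action of $\mf a_-$ on the algebra of invariants
\[
V=M_\Gamma^{\,\mf a_+,T}\,.
\]
We select finitely many of its flows, by choosing finite-dimensional graded subspaces $\mf b_j\subset\mf a_j\cap\mf a_-$. Put
\[
\mf b=\bigoplus_j\mf b_j\,,\qquad N=\min_j\dim\mf b_j\,,\qquad \mf c=\mf b\oplus\mf a_+\,.
\]
For an $L$-module $M$ in which each vector is killed by the elements of $\mf a_+$ of large degree, let
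\[
D(M)=\Lambda\mf c^\vee\otimes M
\]
be the Chevalley--Eilenberg complex of the abelian Lie algebra $\mf c$.

The subalgebra $\C[P_0\backslash P]\subset M_\Gamma$ is the graded dual of $U(\mf n_+)/(\mf n_+\cap\mf p_0)U(\mf n_+)$, which is free over $U(\mf a_+)$ by the PBW theorem. Hence for $\xi$ in a basis of $\mf a_+^\vee$ there are $\sigma_\xi\in M_\Gamma^T$ with $a\sigma_\xi=\xi(a)$ for all $a\in\mf a_+$. As $\mf a_+$ acts by commuting locally nilpotent derivations, $M_\Gamma^T=V\otimes\C[\sigma_\xi]$. We have $d\sigma_\xi=\xi-\omega_\xi$, where $\omega_\xi$ is a closed form in $\Omega^1(\mf b,V)$. These forms are the standard conservation laws of the hierarchy. For $\xi\in\mf b^*$ we put $\omega_\xi=\xi$.

It follows that $D(M_\Gamma)^T=\Omega\otimes\Lambda(\sigma_\xi,d\sigma_\xi)$. Thus we have a quasi-isomorphism of differential graded algebras
\begin{equation}\label{eq:proj}
D(M_\Gamma)^T\longrightarrow\Omega(\mf b,V)\,,\qquad \sigma_\xi\mapsto0\,,\quad \xi\mapsto\omega_\xi\,.
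\end{equation}

When $S=1$, let $x_\Gamma$ denote the projection of $x$ to $\Gamma$ along $\hat{\mf p}$. The \emph{Lax connection} $\mc A_\Gamma\in\Omega^1\otimes\Gamma$ is given by $\mc A_\Gamma(b)(g)=(\Ad_gb)_\Gamma$. As above, we get a quasi-isomorphism
\begin{equation}\label{eq:projQ}
D(M_\Gamma(Q))^T\longrightarrow(\Omega\otimes Q,\ d+\mc A_\Gamma)\,.
\end{equation}

\subsection{Examples}
In the first two examples $\hat L=\dg((z))$ and $P=G[[z]]$, where $G$ is the adjoint group of a simple Lie algebra $\dg$.

\begin{example}\label{ex:kdv}
Let $\Gamma=\dg[z^{-1}]$, so that $S=G$, and let $T=1$. The principal Heisenberg subalgebra gives the Drinfeld--Sokolov KdV hierarchy on the classical $W$-algebra of $\dg$. The homogeneous one gives the generalized NLS hierarchy. See \cite{DS}, \cite{FF1}, \cite{FF3}, \cite{BF}.
\end{example}

\begin{example}\label{ex:ll}
Let $\Gamma$ be complementary to $\dg[[z]]$. For the homogeneous Heisenberg subalgebra and the maximal torus $T$ we get the magnets with values in $G/T$. For $\mf{sl}_2$, the subalgebra $z^{-1}\dg[z^{-1}]$ gives the Heisenberg ferromagnet, and the elliptic subalgebra gives the Landau--Lifshitz equation \cite{T}. The elliptic subalgebra with the principal Heisenberg subalgebra gives the Krichever--Novikov equation \cite{GM}.
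\end{example}

\begin{example}
Let $P$ be the Iwahori subgroup, $\mf a$ principal and $T=1$. For $n=1$ and $\Gamma=\mf n_-\oplus\bh$ we get the modified Drinfeld--Sokolov hierarchies \cite{FF1}. For $n=2$, with $\Gamma$ a polynomial loop algebra embedded in the sum of its completions at $0$ and $\infty$, we get the affine Toda field theories, among them the sine-Gordon equation.
\end{example}

\section{Cohomology of the flows with coefficients in a smooth module}\label{sec:4}

\subsection{Smooth modules}
We call an $L$-module $M$ \emph{smooth} if $\bh$ acts diagonally with integral weights, and each vector is killed by all but finitely many weight spaces of $U(\mf n_+)$. The modules $M_\Gamma$ and $M_\Gamma(Q)$ are smooth.

Although $\Gamma$ need not be graded, every smooth module has a canonical gradation. Indeed, at level zero the Casimir operator $\Cas_j$ of $\mf g_j$ is the sum of a positive multiple of $d_j$ and of an operator $\Cas'_j$ which is defined on smooth $L$-modules. The operator $\Cas_j'$ is locally finite, because the submodule generated by an $\bh$-eigenvector is a quotient, over $L$, of a $\mf g$-module in the category $\mc O$. We let $d_j$ act so as to cancel the semisimple part of $\Cas'_j$. Then $M$ becomes a $\mf g$-module of level zero, with $\mf h$ diagonal and all $\Cas_j$ locally nilpotent.

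Let $\Xi$ be the set of integral weights $\lambda$ of level zero with $|\lambda+\rho|^2=|\rho|^2$ on each summand. The singular vectors of $M$ have weights in $\Xi$, and each weight of $M$ lies below the weight of a singular vector. Since $\lambda+\rho$ has positive level, each $\lambda\in\Xi$ is of the form $w\cdot\lambda_0$ with $\lambda_0+\rho$ dominant, and there are finitely many such $\lambda_0$. Hence the weights of $M$ lie in a finite union of cones $\lambda_0-Q_+$.

Besides the degree of (iii), we use the \emph{height} of a weight, which is its degree in the principal gradation. Both tend to $-\infty$ at infinity on $\Xi$, because on each summand $\Xi$ is a discrete subset of a paraboloid.

Let $Q$ be a weight module over $\mf h\oplus\mf n_-$ with weights in a finite union of cones. We denote by $\nabla(Q)\simeq Q\otimes U(\mf n_+)^\vee$ the coinduced $\mf g$-module. Thus $\nabla(\lambda)$ is the contragredient Verma module. The common generalized kernel of the $\Cas_j$ in a module $X$ is a direct summand, denoted by $X_0$.

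\subsection{The complex $C(M)$}
For a smooth module $M$, let $C(M)$ be the complex of continuous $\bh$-invariant cochains of $L$:
\[
C^q(M)=\bigoplus_{a+b=q}\Hom_{\bh}\big(\Lambda^a(\mf n_-\oplus\bh),\ \Lambda^b\mf n_+^\vee\otimes M\big)\,.
\]
This is an exact functor, and restriction to $\mf c$ maps $C(M)$ to $D(M)$. Let $R\subset C(\C)$ be the subalgebra of $\mf h$-invariant cochains. We shall use the following known results.

\begin{enumerate}[(A)]
\item \cite{GL} One has $H_q(\mf n_-)=\bigoplus_{\ell(w)=q}\C_{w\cdot0}$. More generally, $H_q(\mf u_-)$ is the sum of the irreducible $\mf p_0$-modules of highest weights $w\cdot0$, for the minimal coset representatives $w$ of length $q$. In particular it is finite-dimensional.
\item \cite[Chapter 9]{Ku2} The trivial module has a right resolution with terms $\bigoplus_{\ell(w)=q}\nabla(w\cdot0)$.
\item \cite{Ku1}, cf.\ \cite[Sections 4.11 and 14.6]{PS} The algebra $H(R)$ is the cohomology algebra of the corresponding product of (twisted) loop groups of compact simply connected simple groups. It is therefore freely generated by the $c_j$, the $y_j$, and finitely many classes of degree at least $4$.
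\end{enumerate}

We also need Shapiro's lemma in the following form.

\begin{lemma}\label{lem:shapiro}
Let $\mf p=\mf p_0\oplus\mf u$ be any standard parahoric subalgebra, and let $M$ be a smooth module which is cofree over $U$. Then the $\mf u$-basic cochains form a quasi-isomorphic subcomplex of $C(M)$. If $M$ is a rational $P$-module, the same holds for the cochains relative to $\mf p_0$.
\end{lemma}

\begin{proof}
The $a$th column of the Hochschild--Serre spectral sequence for $\mf u$ is the inverse limit of the complexes $(\Lambda\mf u^\vee\otimes\Hom(X,M))^{\bh}$, over the finite-dimensional $\mf p$-submodules $X\subset\Lambda^a(L/\mf u)$. Since $M$ is an injective $U$-module, these complexes have cohomology only in degree zero, and the transition maps are surjective both on the complexes and on their cohomology. So the limit has cohomology only in degree zero, where it consists of the basic cochains. In the relative case, use $L/\mf p$ and $\mf p_0$-invariants.
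\end{proof}

For $Q$ integral of level zero, the case $\mf u=\mf n_+$ gives
\begin{equation}\label{eq:shapiro}
H(C(\nabla(Q)))=\Lambda\bh^*\otimes H(\mf n_-;Q)^{\bh}\,.
\end{equation}
By (A), the trivial $\mf n_-$-module has a graded free resolution with generators $H_q(\mf n_-)$. Hence \eqref{eq:shapiro} is a direct sum of $\mf h$-weight spaces, with weights $\nu\in\sum\C\delta_j$. The part of $H(\mf n_-;Q)$ of weight $\nu$ is computed by a complex with terms
\begin{equation}\label{eq:small}
\bigoplus_{\ell(w)=q}Q_{w\cdot0+\nu}\,.
\end{equation}

\begin{lemma}\label{lem:C}
\begin{enumerate}[(a)]
\item For $\lambda\in\Xi$ and a vector space $Z$, one has $H(C(\nabla(\lambda)\otimes Z))=H(C(\nabla(\lambda)))\otimes Z$, and this space has weight zero.
\item The inclusion $R\subset C(\C)$ is a quasi-isomorphism.
\item If no $w\cdot0$ with $\ell(w)\le q$ is a weight of $Q$, then $H^{\le q}(C(\nabla(Q)_0))=0$.
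\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:small}, since two elements of $\Xi$ which differ by an element of $\sum\C\delta_j$ are equal. Part (b) follows from (a) and (B).

For (c), fix $\nu$. By \eqref{eq:small}, the part of weight $\nu$ in degrees $\le q$ does not change when we replace $Q$ by a suitable quotient with finitely many weights. Then $\nabla(Q)_0$ has a finite filtration with factors as in (a), so it contributes nothing if $\nu\ne0$. For $\nu=0$ the spaces \eqref{eq:small} vanish in degrees $\le q$.
\end{proof}

\subsection{The complex $F(M)$}
Choose cocycles $v\in R$ representing free generators of $H(R)$, among them the $c_j$ and $y_j$. Introduce variables $\bar v$ with $\deg\bar v=\deg v-1$, and put
\[
F(M)=C(M)\otimes\Lambda\mf c^\vee\otimes\Lambda(\bar v)\,,\qquad d\bar v=v-v|_{\mf c}\,.
\]
This is a model of Eilenberg--Moore type for the derived tensor product of $C(M)$ and $\Lambda\mf c^\vee$ over $R$. Restriction to $\mf c$, together with $\bar v\mapsto0$, defines a natural map of complexes $F(M)\to D(M)$.

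\begin{proposition}\label{prop:comp}
For every smooth module $M$, the map $H^q(F(M))\to H^q(D(M))$ is bijective for $q<N$ and injective for $q=N$.
\end{proposition}

The proof needs three lemmas. The second is the reflection argument of the Borel--Weil--Bott theorem, and the third is an instance of Jantzen's translation principle \cite{J}.

\begin{lemma}\label{lem:heis}
Let $X=X'\otimes E$ be of level zero, with $X'$ and $E$ in the category $\mc O$. Suppose that some $K_j$ acts on $E$ by a scalar $k\ne0$. Then $H^q(D(X))=0$ for $q<N$.
\end{lemma}

\begin{proof}
Choose homogeneous bases $p_i$ of $\mf a_j\cap\mf a_+$ and $q_i$ of $\mf a_j\cap\mf a_-$ with $[p_i,q_l]=\delta_{il}K_j$ in $\mf g$. By \cite[Lemma 9.13]{K}, both $E$ and $X'$ are direct sums of Fock modules over this Heisenberg algebra. So $X$ is a direct sum of copies of $\C[x_i,x'_i]$, where
\[
p_i=k\Big(\frac{\partial}{\partial x_i}-\frac{\partial}{\partial x'_i}\Big)\,,\qquad q_i=x_i+x'_i\,.
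\]
In the variables $s_i=x_i+x_i'$ and $t_i=(x_i-x_i')/2k$ we have $p_i=\partial/\partial t_i$ and $q_i=s_i$. The cochain complex of $\mf c\cap\mf a_j$ is therefore a sum of copies of the de Rham complex of $\C[t]$, tensored with the Koszul complex of $\dim\mf b_j$ independent linear forms in $\C[s]$. Its cohomology lies in degree $\dim\mf b_j\ge N$. Now apply the spectral sequence for the direct summand $\mf c\cap\mf a_j$ of $\mf c$.
\end{proof}

\begin{lemma}\label{lem:bott}
Let $X=\nabla(\mu)\otimes E$ be of level zero, with $E$ an integrable highest weight module and $\mu$ integral. If $\mu+\rho$ is $W$-conjugate to a weight orthogonal to a simple root, then $C(X)$ is acyclic.
\end{lemma}

\begin{proof}
We have $X=\nabla(\C_\mu\otimes E)$, and the hypothesis is unchanged if we add an element of $\sum\C\delta_j$ to $\mu$. By \eqref{eq:shapiro} and duality, it suffices to show that $B_q(\mu)=H_q(\mf n_-;E^\vee)_\mu$ vanishes for all $q$.

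Write $\mf n_-=\C f_i\ltimes\mf v$, where $f_i$ is a Chevalley generator. The spaces $Y_q=H_q(\mf v;E^\vee)$ are integrable modules over the $\mf{sl}_2$ of $\alpha_i$, and there are exact sequences
\[
0\to Y_q/f_iY_q\to H_q(\mf n_-;E^\vee)\to f_i\otimes\ker(f_i|_{Y_{q-1}})\to0\,.
\]
The weights $\mu'$ of the left term satisfy $(\mu'+\rho|\alpha_i)>0$. The right term has the weights $s_i\cdot\mu'$, where $\mu'$ runs over the weights of $Y_{q-1}/f_iY_{q-1}$, with the same multiplicities. Hence $B_q(\mu')=0$ if $(\mu'+\rho|\alpha_i)=0$, and $B_q(\mu')\simeq B_{q+1}(s_i\cdot\mu')$ if $(\mu'+\rho|\alpha_i)>0$. So the vanishing of all the $B_q$ is preserved by the dot action of $W$, and it holds on the walls.
\end{proof}

\begin{lemma}\label{lem:embed}
For every nonzero $\lambda\in\Xi$, the module $\nabla(\lambda)$ embeds in a module $X$ which satisfies the hypotheses of Lemmas \ref{lem:heis} and \ref{lem:bott}.
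\end{lemma}

\begin{proof}
We may work on one summand of $\mf g$ on which $\lambda\neq0$, so assume that $n=1$. Write $\lambda=w\cdot\lambda_0$ with $\lambda_0+\rho$ dominant. We choose an index $i$ as follows.

If $\lambda_0=0$, then $w\ne1$, and we take $i$ with $w\alpha_i<0$. If $\lambda_0\ne0$, the labels of $\lambda_0+\rho$ are not all equal to $1$. Since its level is that of $\rho$, some label is $0$ and some label is at least $2$. We take for $i$ the index of the latter.

In both cases $\eta=\lambda_0+\rho-\Lambda_i$ is dominant and orthogonal to a simple root. Let $E$ be the irreducible module of highest weight $\Lambda_i$, and let $X=\nabla(w\eta-\rho)\otimes E$. Both hypotheses hold.

The module $X$ has a filtration, finite on each weight space, with factors $\nabla(w(\eta+\nu)-\rho)$, where $\nu$ runs over the weights of $E$. Lower weights give the submodules. Such a factor belongs to $X_0$ exactly when
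\[
0=|\eta+\Lambda_i|^2-|\eta+\nu|^2=2(\eta\,|\,\Lambda_i-\nu)+\big(|\Lambda_i|^2-|\nu|^2\big)\,.
\]
Both terms on the right are nonnegative, the second by \cite[Proposition 11.4]{K}. Also, if $\nu\ne\Lambda_i$ then $\Lambda_i-\nu\in\alpha_i+Q_+$.

If $\lambda_0\ne0$, then $(\eta|\alpha_i)>0$. So only $\nu=\Lambda_i$ occurs, and $X_0=\nabla(\lambda)$.

If $\lambda_0=0$, then $\eta$ is orthogonal to no simple root other than $\alpha_i$. So exactly $\nu=\Lambda_i$ and $\nu=\Lambda_i-\alpha_i$ occur, and $X_0$ has the two factors $\nabla(\lambda)$ and $\nabla(\lambda-w\alpha_i)$. Since $w\alpha_i<0$, the first is a submodule.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Let $\mc H^q(M)$ be the cohomology of the cone of $F(M)\to D(M)$, whose term of degree $q$ is $D^q(M)\oplus F^{q+1}(M)$. Short exact sequences of modules give long exact sequences for $\mc H$. We must show that $\mc H^q=0$ for $q<N$. This is clear for $q<-1$. Let $q<N$, and assume that $\mc H^{q-1}=0$. Then $\mc H^q$ is left exact.

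We first treat the modules $\nabla(\lambda)$. If $X$ is as in Lemma \ref{lem:embed}, then $F(X)$ is acyclic by Lemma \ref{lem:bott}, so $\mc H^q(X)=0$ by Lemma \ref{lem:heis}. Hence $\mc H^q(\nabla(\lambda))=0$ for nonzero $\lambda\in\Xi$.

By (C) and Lemma \ref{lem:C}(b), the complex $F(\C)$ is quasi-isomorphic to $\Lambda(v)\otimes\Lambda\mf c^\vee\otimes\Lambda(\bar v)$. This is the product of $\Lambda\mf c^\vee=D(\C)$ and the contractible algebra $\Lambda(\bar v,d\bar v)$. So $\mc H^q(\C)=0$. Since $\nabla(0)/\C$ embeds in $\bigoplus_i\nabla(-\alpha_i)$, we get $\mc H^q(\nabla(0))=0$. By Lemma \ref{lem:C}(a),
\begin{equation}\label{eq:van}
\mc H^q(\nabla(\lambda)\otimes Z)=0\qquad\text{for all }\lambda\in\Xi\text{ and all vector spaces }Z\,.
\end{equation}

Now let $M$ be arbitrary. It embeds in $\nabla(M)_0$, so it suffices to treat this module. Let $Q_k\subset M$ be the sum of the weight spaces of height less than $-k$, and put $M_k=\nabla(Q_k)_0$. Each $M/Q_k$ has finitely many weights. Hence, by \eqref{eq:van}, the maps
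\[
\mc H^q(M_{k'})\to\mc H^q(M_k)\to\mc H^q(\nabla(M)_0)\,,\qquad k'\ge k\,,
\]
are surjective. For large $k$ we have $H^{\le q+1}(F(M_k))=0$ by Lemma \ref{lem:C}(c). So $\mc H^q(M_k)=H^q(D(M_k))$, and this space is graded by the degree of (iii).

The singular vectors of $M_{k'}$ have weights in $\Xi$ of height less than $-k'$. Therefore the largest degree occurring in $M_{k'}$ tends to $-\infty$ as $k'$ grows. The degrees in $\Lambda\mf c^\vee$ are bounded above, as $\mf b$ is finite-dimensional. So each graded component of $D(M_{k'})$ vanishes for large $k'$. By surjectivity $\mc H^q(M_k)=0$ for large $k$, and then $\mc H^q(\nabla(M)_0)=0$.
\end{proof}

For $M=M_\Gamma$ or $M_\Gamma(Q)$, the map $F(M)\to D(M)$ takes values in the direct summand $D(M)^T$. So Proposition \ref{prop:comp} also holds for its composition with \eqref{eq:proj} or \eqref{eq:projQ}.

\section{Computation of the first order deformations}\label{sec:5}

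\begin{lemma}\label{lem:ss}
\begin{enumerate}[(a)]
\item There is a spectral sequence
\[
H^a(\Gamma,\mf s)\otimes H^b(\mf p_0)\ \Longrightarrow\ H^{a+b}(C(M_\Gamma))\,.
\]
All these spaces are finite-dimensional, and $H^0(C(M_\Gamma))=\C$.
\item If $S=1$, there is a spectral sequence from $H^a(\Gamma;Q)\otimes H^b(\mf p_0)$ to $H^{a+b}(C(M_\Gamma(Q)))$. Its edge map is induced by
\[
(\theta t)(x_1,\dots,x_a)(g)=t\big((\Ad_gx_1)_\Gamma,\dots,(\Ad_gx_a)_\Gamma\big)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be either module, with $Q=\C$ in case (a). The spaces of continuous cochains are products of rational $P_0$-modules. So the Hochschild--Serre spectral sequence of the reductive subalgebra $\mf p_0$ has $E_2^{ab}=H^a(L,\mf p_0;M)\otimes H^b(\mf p_0)$.

By Lemma \ref{lem:shapiro}, the first factor is computed by $\Hom_P(\Lambda(L/\mf p),M)$. Since $L/\mf p=\Gamma/\mf s$, evaluation at the identity of $P$ identifies this complex with $\Hom_S(\Lambda(\Gamma/\mf s),Q)$, the relative cochain complex of $\Gamma$. For $S=1$ the inverse map is $\theta$.

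Finally, filter $\Gamma$ by the order of the pole in the gradation defined by $P$. The relative chain complex of $(\Gamma,\mf s)$ acquires an exhaustive filtration, bounded below, whose associated graded is the complex of $S$-coinvariants of $\Lambda\mf u_-$. Its homology is finite-dimensional in each degree by (A).
\end{proof}

\begin{theorem}\label{th:first}
Consider any hierarchy as in Section \ref{sec:data}, and let $N\ge3$.
\begin{enumerate}[(a)]
\item The products of closed $1$-forms span a subspace of finite codimension in $H^2(\Omega(\mf b,V))$. No nonzero constant form of degree at most $3$ is exact.
\item If $(\mf b,V)$ is Hamiltonian, the trivial and the bilinear deformations span a subspace of finite codimension in the space of first order deformations.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:comp} we may work in the algebra $F(M_\Gamma)=E\otimes\Lambda\mf c^\vee$, where $E=C(M_\Gamma)\otimes\Lambda(\bar v)$. Its differential is $d_E+d'$, where $d_E\bar v=v$, and where $d'\bar v=-v|_{\mf c}$ raises the $\Lambda\mf c^\vee$-degree by at least $2$. By Lemma \ref{lem:ss}, the space $H^2(E)$ is finite-dimensional and $H^0(E)=\C$.

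Write a $2$-cocycle as $\Theta=\Theta_0+\Theta_1+\Theta_2$, according to the $\Lambda\mf c^\vee$-degree. The map $[\Theta]\mapsto[\Theta_0]\in H^2(E)$ has a kernel of finite codimension. For a class in this kernel we may assume that $\Theta_0=0$. Write
\[
\Theta_1=\sum_i\gamma_i\,\xi_i+\sum_j\bar c_j\,\eta_j\,,
\]
with $\gamma_i\in C^1(M_\Gamma)$, with $\eta_j\in\mf c^\vee$, and with linearly independent $\xi_i\in\mf c^\vee$.

The component of $d\Theta$ of $\Lambda\mf c^\vee$-degree $3$ gives $\sum_jc_j|_{\mf c}\wedge\eta_j=0$. The $2$-forms $c_j|_{\mf c}$ involve disjoint sets of variables, and each has rank $2\dim\mf b_j\ge6$. Hence all $\eta_j$ vanish. The components of degree $1$ and $2$ now show that the $\gamma_i$ are closed and that $\Theta_2\in\Lambda^2\mf c^\vee$. So $\Theta$ is a sum of products of closed $1$-forms.

Each $v$ has weight zero, and therefore vanishes on $\mf b$. So the quotient of $F(M_\Gamma)$ by the ideal generated by $\mf a_+^\vee$ is the tensor product of the complexes $E$ and $\Lambda\mf b^*$. No nonzero constant form is exact in this quotient. By the injectivity in Proposition \ref{prop:comp}, none of degree at most $3$ is exact in $\Omega$. This proves (a), and (b) follows by Lemma \ref{lem:iota}.
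\end{proof}

\section{The Lie algebra $\tG$ and persistence of the Lax connection}\label{sec:6}

Throughout this section $\hat L=\dg((z))$, $P=G[[z]]$, the subalgebra $\Gamma$ is an arbitrary complement of $\dg[[z]]$, and $\dim\mf b\ge3$. We write $c$ and $y$ for $c_1$ and $y_1$.

\subsection{The extended Lax connection}
Recall that $H^b(\dg)=0$ for $b=1,2,4$, and that $H^3(\dg)$ is spanned by the restriction of $y$. By Lemma \ref{lem:ss}(b) we can write $c=\theta c_\Gamma+d\tau$, with a $2$-cocycle $c_\Gamma$ on $\Gamma$ and $\tau\in C^1(M_\Gamma)$. The element $\kappa=\bar c-\tau$ of $F^1(M_\Gamma)$ satisfies
\begin{equation}\label{eq:kappa}
d\kappa=\theta c_\Gamma-c|_{\mf c}\,.
\end{equation}
Let
\[
\tG=\Gamma\oplus\mf b\oplus\hat{\mf a}_+\oplus\C
\]
be the central extension of the direct sum $\Gamma\oplus(\mf b\oplus\hat{\mf a}_+)$ whose last coordinate, also denoted by $\kappa$, has coboundary $c_\Gamma-c|_{\mf c}$. Consider the $\tG$-valued $1$-form $\mc A$ whose components are $\mc A_\Gamma$, the forms $\omega_\xi$ for $\xi\in\mf c^\vee$, and the image of $\kappa$ in $\Omega^1$. It is flat, by \eqref{eq:kappa}.

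A $\Gamma$-module $Q$ is also a $\tG$-module. Its complex of continuous cochains is
\[
C(\tG;Q)=\Hom\big(\Lambda\Gamma,\ Q\otimes\Lambda(\mf c^\vee\oplus\C\kappa)\big)\,.
\]
Substitution of $\mc A$ defines a map of complexes $\mc A^*:C(\tG;Q)\to(\Omega\otimes Q,\,d+\mc A_\Gamma)$. Only finite sums occur, because $\mc A_\Gamma$ takes values in a finite-dimensional subspace of $\Gamma$.

\begin{proposition}\label{prop:Kpi}
For every $\Gamma$-module $Q$, the map $\mc A^*$ is bijective on $H^q$ for $q\le2$ and injective on $H^3$. In particular,
\begin{equation}\label{eq:H2}
H^2(\Omega)\simeq\Big(H^2(\Gamma)\oplus\big(H^1(\Gamma)\otimes\mf c^\vee\big)\oplus\Lambda^2\mf c^\vee\Big)\Big/\C\,(c_\Gamma-c|_{\mf c})\,.
\end{equation}
\end{proposition}

\begin{proof}
The associated graded of $\Gamma$ is $\mf u_-$. By (A), the trivial $\mf u_-$-module has a graded resolution by finitely generated free modules, and this resolution lifts to $\Gamma$. So $H(\Gamma;\cdot)$ commutes with direct sums, and we may replace $C(\tG;Q)$ by its subcomplex
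\[
B=C(\Gamma;Q)\otimes\Lambda(\mf c^\vee\oplus\C\kappa)\,.
\]

In the spectral sequence of Lemma \ref{lem:ss}(b), the only nonzero rows with $b\le4$ are $b=0$ and $b=3$. The second is $y$ times the first, so it consists of permanent cycles. Hence the map
\[
C(\Gamma;Q)\otimes\Lambda(y)\to C(M_\Gamma(Q))
\]
is bijective on $H^q$ for $q\le4$. After we adjoin $\mf c^\vee$, $\kappa$ and $\bar y$ to both sides, it remains bijective for $q\le3$.

Since $\mf c$ is abelian, $y|_{\mf c}=0$, so $d\bar y=y$. Thus the left side becomes quasi-isomorphic to $B$. The right side becomes a subcomplex of $F(M_\Gamma(Q))$. The quotient by this subcomplex lies in degrees $\ge3$, because all the other $\bar v$ have degree at least $3$. The first assertion now follows from Proposition \ref{prop:comp} and \eqref{eq:projQ}.

For $Q=\C$, suppose that a $2$-cocycle in $B$ contains a term $\kappa\wedge\chi$. The part of its coboundary of degree at least $2$ in $\mf c^\vee$ is $-c|_{\mf c}\wedge\chi$, so $\chi=0$. This gives \eqref{eq:H2}.
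\end{proof}

\begin{remark}
By \eqref{eq:H2}, the exceptional deformations in Theorem \ref{th:first} are
\[
\delta H_a=\tint\,t\big(\mc A_\Gamma(\partial),\mc A_\Gamma(a)\big)\,,\qquad [t]\in H^2(\Gamma)\,.
\]
A skewsymmetric solution of the classical Yang--Baxter equation corresponds to a Lagrangian subalgebra $\Gamma$. Its first order deformations are the graphs of the $2$-cocycles $t:\Gamma\to\Gamma^*=\dg[[z]]$. So the finite-dimensional part is the one predicted in \cite{SZ}. For the Heisenberg ferromagnet, (A) gives $\dim H^1(\Gamma)=3$ and $\dim H^2(\Gamma)=5$. These are the numbers of components of the spin and of a traceless anisotropy tensor.
\end{remark}

\subsection{Deformations to all orders}
A cochain or a form with values in $\tG$ will mean one with values in $\Gamma\oplus\mf b\oplus\C$, together with an arbitrary sequence of scalar ones, indexed by the coordinates on $\hat{\mf a}_+$. Such cochains can be substituted in one another, and evaluated on such forms. Indeed, once the arguments from $\Gamma$ are fixed, each component involves finitely many coordinates of $\hat{\mf a}_+$ and takes values in a finite-dimensional space.

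\begin{theorem}\label{th:lax}
Let the action of $\mf b$ on $V$ be deformed in any way to an action on $V[[\eps]]$ by commuting $\C[[\eps]]$-linear derivations. Let $d_\eps$ be the resulting differential on $\Omega[[\eps]]$.
\begin{enumerate}[(a)]
\item There are a Lie bracket $\mu_\eps$ on $\tG[[\eps]]$, deforming that of $\tG$, and a $\tG[[\eps]]$-valued $1$-form $\mc A_\eps$, deforming $\mc A$, such that
\[
d_\eps\mc A_\eps+\tfrac12\mu_\eps(\mc A_\eps,\mc A_\eps)=0\,.
\]
\item Suppose that $(\mf b,V)$ is Hamiltonian, that $\dim\mf b=3$, and that the deformation comes from a solution $H_a(\eps)$ of \eqref{eq:def}. Then there are a $2$-cocycle $t_\eps$ of $\mu_\eps$ and an element $G_\eps\in(V/\partial V)[[\eps]]$ such that
\[
\frac{dH_a}{d\eps}=\tint\,t_\eps\big(\mc A_\eps(\partial),\mc A_\eps(a)\big)+\{H_a(\eps),G_\eps\}\,,\qquad a\in\mf b'\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
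By Proposition \ref{prop:Kpi}, the cone of $\mc A^*$ has $H^2=0$ for every $\Gamma$-module $Q$. The adjoint module $\tG$ has a filtration whose factors are $\C$, a product of copies of $\C$, and $\Gamma$. So the cone of $\mc A^*$ with coefficients in $\tG$ also has $H^2=0$.

Suppose that $\mu_\eps$ and $\mc A_\eps$ satisfy the Jacobi identity and the flatness equation modulo $\eps^k$, where $k\ge1$. Let $J$ and $\Phi$ be the coefficients of $\eps^k$ in the Jacobiator of $\mu_\eps$ and in the curvature $\Phi_\eps=d_\eps\mc A_\eps+\frac12\mu_\eps(\mc A_\eps,\mc A_\eps)$. As usual, $J$ is a $3$-cocycle with values in the adjoint module. Since $d_\eps^2=0$, we have the Bianchi identity
\[
d_\eps\Phi_\eps+\mu_\eps(\mc A_\eps,\Phi_\eps)=\tfrac12\mu_\eps\big(\mc A_\eps,\mu_\eps(\mc A_\eps,\mc A_\eps)\big)\,.
\]
Its coefficient of $\eps^k$ reads $(d+\ad\mc A)\Phi=\mc A^*J$, for the appropriate sign of the Jacobiator. Thus $(\Phi,J)$ is a $2$-cocycle of the cone.

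If we add $\eps^k\nu$ to $\mu_\eps$ and $\eps^k\mc B$ to $\mc A_\eps$, the pair $(\Phi,J)$ changes by the coboundary
\[
\big((d+\ad\mc A)\mc B+\mc A^*\nu,\ d\nu\big)\,.
\]
So we can make it vanish, and (a) follows by induction on $k$.

For (b), differentiate \eqref{eq:def}. This shows that $dH_a/d\eps$ is a first order deformation, over $\C[[\eps]]$, of the deformed family. By Lemma \ref{lem:iota} it equals $\iota\Theta$ with $d_\eps\Theta=0$.

By (a), substitution of $\mc A_\eps$ is a map of complexes $C(\tG;\C)[[\eps]]\to\Omega[[\eps]]$, for the deformed differentials. Its cone has $H^2=0$ modulo $\eps$, and hence has $H^2=0$ by successive approximation. Therefore $\Theta=\mc A_\eps^*t_\eps+d_\eps\gamma$ for a cocycle $t_\eps$. It remains to apply $\iota$.
\end{proof}

\section{Explicit description of the deformations of the KdV and NLS hierarchies}\label{sec:7}

\subsection{The bilinear flows}
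We now consider the two hierarchies of Example \ref{ex:kdv}, and use the following known facts \cite{DS}, \cite{FF1}, \cite{FF3}, \cite{BF}. The algebra $V$ is an algebra of differential polynomials, with $\partial$ a regular element of $\mf a$ of degree $-1$. It is a PVA. In the KdV case it is the classical $W$-algebra, whose generators have weight at least $2$. In the NLS case the $\lambda$-brackets of the generators are constants. The functionals $\tint\omega_\xi(\partial)$, $\xi\in\mf a_+^\vee$, span an infinite-dimensional abelian subalgebra of $V/\partial V$, which contains a Hamiltonian for each flow in $\mf a_-$.

Let $(F_i)$ consist of $\tint1$ and a basis of this subalgebra. Let $V_+$ be the differential ideal generated by the fields. Call a functional \emph{admissible} if, in the NLS case, it has a density in $\C+V_+^2$. In the KdV case all functionals are called admissible. For admissible $F$ we have
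\begin{equation}\label{eq:plus}
\{F,V\}\subset V_+\,.
\end{equation}
In the KdV case this holds because $\{F,\cdot\}$ raises the weight.

Fix a linear section of $V\to V/\partial V$ preserving the polynomial degree. Given any family $F=(F_i)$ of admissible functionals in involution, let $f_i$ be their densities. Define $j_{ki}\in V_+$ by $\{F_k,f_i\}=\partial j_{ki}$, and put
\[
B_{il}(F)_k=\tint\,(f_i\,j_{kl}-f_l\,j_{ki})\,.
\]
These functionals are again admissible. Indeed, in the NLS case $\{F_k,f_i\}\in V_+^2$, and so $j_{ki}\in V_+^2$. Consider the equation
\begin{equation}\label{eq:flow}
\frac{dF_k}{d\eps}=\sum_{i<l}\beta_{il}(\eps)\,B_{il}(F)_k+\sum_l\gamma_{kl}(\eps)\,F_l\,.
\end{equation}
Here $\beta$ and $\gamma$ are power series in $\eps$ whose coefficients are matrices with finitely many nonzero entries.

\begin{theorem}\label{th:all}
\begin{enumerate}[(a)]
\item For all $\beta$ and $\gamma$, equation \eqref{eq:flow} has a unique formal solution $(F_i(\eps))$ in involution with initial value $(F_i)$.
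\item Let $m\ge2$, and let $F_1,\dots,F_m$ be the Hamiltonians of homogeneous flows which are linearly independent modulo $\C\partial$. For every solution $H_k(\eps)$ of \eqref{eq:def} with $H_k(0)=F_k$, there are $\beta$, $\gamma$ and $G\in\eps\,(V/\partial V)[[\eps]]$ such that
\[
H_k(\eps)=e^{\ad G}F_k(\eps)\,,\qquad k=1,\dots,m\,.
\]
In particular, the deformed equations are integrable.
\end{enumerate}
\end{theorem}

Part (a) is the field theory version of the construction of \cite{BBL}. The new assertion is (b).

\begin{proof}
(a) Suppose that $F$ is known, and in involution, modulo $\eps^{r+1}$. We work over $\C[\eps]/(\eps^{r+1})$. The derivations $X_k=\{F_k,\cdot\}$ commute. So $X_kj_{k'i}-X_{k'}j_{ki}$ is killed by $\partial$. It lies in $V_+$ by \eqref{eq:plus}, and hence it vanishes. Thus the $1$-forms $\omega_i$ given by $\omega_i(\partial)=f_i$ and $\omega_i(X_k)=j_{ki}$ are closed.

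By Lemma \ref{lem:iota}, the right side of \eqref{eq:flow} is then a first order deformation modulo $\eps^{r+1}$. Equation \eqref{eq:flow} determines $F$ modulo $\eps^{r+2}$, and gives $\frac{d}{d\eps}\{F_k,F_{k'}\}\equiv0$ modulo $\eps^{r+1}$. So $F$ is in involution modulo $\eps^{r+2}$.

(b) Let $\mf b$ be spanned by $\partial$ and the given flows, so that $N\ge3$. By (A) we have $H(\Gamma,\dg)=H(\mf u_-)^{\dg}=\C$. So Lemma \ref{lem:ss}(a) gives $H(C(M_\Gamma))=H(\dg)$. Hence $c$ is exact in $C(M_\Gamma)$, and $\Lambda(y)\to C(M_\Gamma)$ is bijective on $H^q$ for $q\le4$. The argument of Proposition \ref{prop:Kpi}, with $\C$ in place of $C(\Gamma;Q)$, gives
\[
H^2(\Omega)\simeq\Lambda^2\mf c^\vee\big/\,\C\,c|_{\mf c}\,.
\]

A closed $1$-form $\omega$ with $\tint\omega(\partial)=0$ is the sum of an exact form and an element of $\mf b'^*$. Hence the $\omega_\xi$ are, modulo exact forms, combinations of the undeformed $\omega_i$ and of elements of $\mf b'^*$. By Theorem \ref{th:first}(a) and Lemma \ref{lem:iota}, every first order deformation is therefore a finite sum
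\begin{equation}\label{eq:first}
\delta H_k=\{G',F_k\}+\sum_{i<l}\beta'_{il}\,B_{il}(F)_k+\sum_l\gamma'_{kl}\,F_l\,,
\end{equation}
where the $F_i$ are undeformed.

Suppose now that $H_k(\eps)\equiv e^{\ad G}F_k(\eps)$ modulo $\eps^{r+1}$ for some $\beta,\gamma,G$. Both families are in involution, so the coefficient of $\eps^{r+1}$ in their difference is a first order deformation. Write it in the form \eqref{eq:first}. Add $(r+1)\eps^r\beta'$ to $\beta$, add $(r+1)\eps^r\gamma'$ to $\gamma$, and add $\eps^{r+1}G'$ to $G$. The two families then agree modulo $\eps^{r+2}$. This process converges $\eps$-adically.
\end{proof}

\subsection{The quantum KdV hierarchies}
In the KdV case, let $V_\hbar$ be a vertex algebra over $\C[[\hbar]]$ with quasiclassical limit $V$, equal to $V[[\hbar]]$ as a graded $\C[\partial][[\hbar]]$-module. The bracket on $V_\hbar/\partial V_\hbar$ is the zeroth product divided by $\hbar$. Suppose that the $F_i$ lift to elements of $V_\hbar/\partial V_\hbar$ in involution. For the principal $W$-algebras at generic level, such quantum integrals of motion were constructed by Feigin and Frenkel \cite{FF2}.

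\begin{corollary}\label{cor:q}
Theorem \ref{th:all} holds in $V_\hbar$, with normally ordered products in the definition of $B_{il}$, and with $\beta$ and $\gamma$ power series in $\eps$ and $\hbar$.
\end{corollary}

\begin{proof}
The proof of (a) uses \eqref{eq:plus} and the fact that $\partial$ and the $X_k$ are derivations of the product. It uses neither commutativity nor associativity of the product. Both facts hold in $V_\hbar$, where $V_+$ is the part of positive weight.

Given a first order deformation in $V_\hbar$, reduce it modulo $\hbar$ and write the result in the form \eqref{eq:first}. Subtract the corresponding quantum expression, which is a first order deformation by the proof of (a), and divide by $\hbar$. Repeating this gives \eqref{eq:first} in $V_\hbar$, as an $\hbar$-adically convergent sum. The rest of the proof of (b) is unchanged.
\end{proof}

\end{document}
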